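\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\title{A spectral isoperimetric inequality for closed tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider tubes of a fixed radius around closed curves in $\R^d$, $d\ge3$, with either a hard wall or a potential well whose depth is a non-increasing function of the distance from the curve. We prove that, among curves of a given length whose tube does not overlap itself, the circle is the only maximizer of the principal eigenvalue. The tube need not be thin, and the curve may be knotted. The proof combines the Birman--Schwinger principle with the stretching of a curve by reflections of its arcs. The new observation is that such a reflection undoes a polarization of the distance function, which allows one to carry test functions from one tube to another.
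\end{abstract}

\maketitle

\section{Introduction and results}

Bending a quantum waveguide lowers the bottom of its spectrum \cite{DE95,EK15}. A closed waveguide cannot avoid being bent, and one may ask which closed shape binds the particle least. In the plane the answer is known. Exner, Harrell and Loss \cite{EHL99} proved that among closed Dirichlet strips of given length and width the annulus has the largest principal eigenvalue. They later obtained the analogous result for $\delta$-interactions on loops \cite{EHL06}. For `soft' waveguides, in which a potential channel replaces the hard wall, the question was raised in \cite{E20} and answered for planar rings by Exner and Lotoreichik \cite{EL21}.

Much less is known for tubes in space, either hard \cite{DE95} or soft \cite{E22}. The available evidence for the optimality of the circle concerns vanishing thickness. The circle is optimal for $\delta$-interactions supported on curves in $\R^3$ \cite{BFKLR17}. By Fenchel's theorem it is also optimal for the operator $-\frac{\mathrm d^2}{\mathrm ds^2}-\frac14k^2$, with $k$ the curvature, which describes thin tubes. For a fixed positive radius there is a lower bound in terms of the maximal curvature \cite{EFK04}, but we are not aware of a sharp upper bound in any dimension $d\ge3$. The aim of this paper is to prove one.

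The obstacle is easy to describe. The planar proofs in \cite{EHL99,EL21} use the fact that the ground state of a circular ring depends only on the signed distance from the circle, so that it can be moved to any other ring. The ground state of a solid torus is not a function of the distance from its core, because it leans towards the axis. Functions of that distance alone do not detect the curvature at all. Moving the true ground state along a space curve requires a normal frame, and the twisting of the frame costs kinetic energy.

We get around this by a transfer of test functions which resembles the one in Exner and Lotoreichik's work on cones \cite{EL17}. There the positive Birman--Schwinger eigenfunction of the circular cone is moved to a competing cone at a fixed distance from the tip. Its norm is preserved, and its quadratic form grows because the chords of the competitor are shorter on average. In our problem the transfer is made between curves that differ by a reflection of one arc, for which all chords can be compared.

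\subsection{Loops and tubes}

Throughout the paper we fix $d\ge3$, a radius $a>0$ and a length $L\ge2\pi a$. We set $\T:=\R/L\mathbb Z$ and $R:=L/2\pi$. A \emph{loop} is an injective Lipschitz map $\gamma\colon\T\to\R^d$ with $|\dot\gamma|=1$ almost everywhere. Its distance function and its \emph{tube} are
\[
 \rho_\gamma(x):=\dist(x,\gamma(\T)),\qquad
 \Omega_\gamma:=\{x\in\R^d\colon\rho_\gamma(x)<a\}.
\]
A loop is \emph{convex} if its image is the boundary of a convex set in a two-dimensional plane, and \emph{circular} if its image is a circle.

\begin{dfn}\label{dfn:adm}
A loop $\gamma$ is \emph{admissible} if it is of class $C^2$, if $a\|\ddot\gamma\|_\infty\le1$, and if the normal discs
\[
 \{\gamma(s)+y\colon y\perp\dot\gamma(s),\ |y|<a\},\qquad s\in\T,
\]
are pairwise disjoint.
\end{dfn}

This is the usual requirement that the tube should not overlap itself. By Fenchel's theorem it forces $L\ge2\pi a$, so our standing assumption is no restriction. Every embedded closed $C^2$-curve is admissible for small enough $a$. We write points of $\R^d$ as $x=(x',x'')\in\R^2\times\R^{d-2}$ and denote by $\gamma_\circ$ the circle $\{|x'|=R,\ x''=0\}$, parametrized by arc length. It is admissible.

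\subsection{Definition of the Hamiltonians}

A \emph{profile} is a non-increasing, right-continuous function $v\colon[0,\infty)\to[0,\infty)$ with $v(0)>0$ and $v=0$ on $[a,\infty)$. The standard example is the square well $v=\mathbf 1_{[0,a)}$. For a fixed profile and a coupling constant $\alpha>0$, the Hamiltonian of the \emph{soft tube} is the self-adjoint operator
\[
 \sfH_{\alpha,\gamma}:=-\Delta-\alpha V_\gamma,\qquad V_\gamma:=v\circ\rho_\gamma,
\]
in $L^2(\R^d)$ with the domain $H^2(\R^d)$. The potential is bounded and compactly supported, so the essential spectrum is $[0,\infty)$. If there are negative eigenvalues, $E_1(\sfH_{\alpha,\gamma})$ denotes the lowest one.

The Hamiltonian of the \emph{hard tube} is the Dirichlet Laplacian on $\Omega_\gamma$. Its lowest eigenvalue is
\[
 \lambda_1(\Omega_\gamma)=\min_{u\in H^1_0(\Omega_\gamma)\setminus\{0\}}\frac{\|\nabla u\|^2}{\|u\|^2}.
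\]
Here and below $\|\cdot\|$, applied to a function, is the $L^2$-norm.

\subsection{Main results}

Since $d\ge3$, a shallow well has no bound states. Our first theorem shows that the circle is the last loop to acquire one, and that it always binds least.

\begin{thm}\label{thm1}
Let $v$ be a profile and let $\gamma$ be an admissible non-circular loop. There is a number $\alpha_{\rm cr}>0$, depending only on $d$, $L$ and $v$, with the following properties.
\begin{enumerate}
\item[(i)] The operator $\sfH_{\alpha,\gamma_\circ}$ has a negative eigenvalue exactly when $\alpha>\alpha_{\rm cr}$.
\item[(ii)] The operator $\sfH_{\alpha,\gamma}$ has a negative eigenvalue for every $\alpha\ge\alpha_{\rm cr}$, and
\[
 E_1(\sfH_{\alpha,\gamma})<E_1(\sfH_{\alpha,\gamma_\circ})\qquad\text{for every }\alpha>\alpha_{\rm cr}.
\]
\end{enumerate}
\end{thm}

The proof has two stages. If a supporting hyperplane touches a loop at two points, one of the arcs between them can be reflected in it. We show that this operation, called a flip, strictly decreases the norm of the Birman--Schwinger operator. A compactness argument then reduces the problem to convex loops, which are compared with the circle by means of parallel coordinates.

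Several tools used on the way are classical. Flips go back to the Erd\H os--Nagy theorem on polygons \cite{N39}. Sallee \cite{S73} showed that every closed space curve can be stretched into a convex planar one, and his theorem was applied to chord functionals in \cite{ACFGH03}. Polarization, or two-point rearrangement, is developed in \cite{BT76,BS00}. The use of parallel coordinates follows \cite{PW61,EHL99,EL21}. What we add is the link between flips and polarization in Lemma~\ref{lem:flip}: within a non-overlapping tube, the distance function before a flip is exactly a polarization of the distance function after it.

The second theorem extends the result of \cite{EHL99} for strips to all dimensions.

\begin{thm}\label{thm2}
Every admissible non-circular loop $\gamma$ satisfies
\[
 \lambda_1(\Omega_\gamma)<\lambda_1(\Omega_{\gamma_\circ}).
\]
\end{thm}

The tubes being compared have the same volume, see Lemma~\ref{lem:class}. The theorem yields an explicit bound which does not involve the shape of the loop. Let $\nu$ be the lowest Dirichlet eigenvalue of the unit ball in $\R^{d-1}$, so that $\nu/a^2$ is the spectral threshold of the straight tube.

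\begin{cor}\label{cor}
Every admissible loop $\gamma$ satisfies
\[
 \lambda_1(\Omega_\gamma)<\frac{\nu}{a^2}-\frac{\pi^2}{L^2}.
\]
\end{cor}

For hard tubes Theorem~\ref{thm2} settles the problem completely. For soft tubes one question remains. The planar result of \cite{EL21} allows arbitrary non-negative transverse profiles, whereas our flip argument needs $v$ to be monotone. We do not know whether Theorem~\ref{thm1} holds without this assumption, for instance for a well concentrated near the surface of the tube.

\subsection*{Organization of the paper}

Subsection~\ref{ssec:BS} recalls the Birman--Schwinger principle. In Subsection~\ref{ssec:class} we introduce a class of loops that is stable under flips and limits. Flips are studied in Subsection~\ref{ssec:flips} and convex loops in Subsection~\ref{ssec:convex}. Theorem~\ref{thm1} is proved in Subsection~\ref{ssec:proof1}, and Theorem~\ref{thm2} and Corollary~\ref{cor} in Subsection~\ref{ssec:proof2}.

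\section{Preliminaries}

\subsection{Birman--Schwinger principle}\label{ssec:BS}

For $\kappa\ge0$ the fundamental solution of $-\Delta+\kappa^2$ is
\[
 G_\kappa(x)=\int_0^\infty(4\pi t)^{-d/2}\exp\Big(-\frac{|x|^2}{4t}-\kappa^2t\Big)\dd t.
\]
It is a positive, strictly decreasing function of $|x|$, bounded by a multiple of $|x|^{2-d}$. Given a loop $\gamma$, let $\sfS_\gamma(\kappa)$ be the operator in $L^2(\R^d)$ with the kernel
\[
 V_\gamma^{1/2}(x)\,G_\kappa(x-y)\,V_\gamma^{1/2}(y).
\]
This kernel is weakly singular and has bounded support, so $\sfS_\gamma(\kappa)$ is compact. We denote its norm by $\mu_\gamma(\kappa)$. Further, set
\[
 \frq_\kappa[u]:=\|\nabla u\|^2+\kappa^2\|u\|^2,
\]
and let $\cD_\kappa$ be the completion of $C_0^\infty(\R^d)$ with respect to this form. Thus $\cD_\kappa=H^1(\R^d)$ for $\kappa>0$, while $\cD_0=\{u\in L^{2d/(d-2)}(\R^d)\colon\nabla u\in L^2\}$. The following facts are standard.

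\begin{prop}\label{prop:BS}
Let $\gamma$ be a loop and let $\kappa\ge0$.
\begin{enumerate}
\item[(i)] One has
\begin{equation}\label{eq:var}
 \mu_\gamma(\kappa)=\max_{u\in\cD_\kappa\setminus\{0\}}\frac{\int V_\gamma|u|^2\dd x}{\frq_\kappa[u]}>0.
\end{equation}
\item[(ii)] The number $\mu_\gamma(\kappa)$ is a simple eigenvalue of $\sfS_\gamma(\kappa)$. Its eigenfunction $\psi$ can be chosen positive on $\{V_\gamma>0\}$, and it vanishes elsewhere. The function $u=G_\kappa*(V_\gamma^{1/2}\psi)$ attains the maximum in \eqref{eq:var}. It is positive, belongs to $C^1(\R^d)$, and tends to zero at infinity.
\item[(iii)] The operator $\sfH_{\alpha,\gamma}$ has spectrum below $-\kappa^2$ exactly when $\alpha\mu_\gamma(\kappa)>1$. If $E_1(\sfH_{\alpha,\gamma})=-\kappa^2<0$, then $\alpha\mu_\gamma(\kappa)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $B\colon\cD_\kappa\to L^2(\R^d)$, $Bu:=V_\gamma^{1/2}u$, has the adjoint $B^*\psi=G_\kappa*(V_\gamma^{1/2}\psi)$. Hence $\sfS_\gamma(\kappa)=BB^*$. This gives (i) and shows that $B^*$ maps eigenfunctions for $\mu_\gamma(\kappa)$ to maximizers in \eqref{eq:var}.

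On $L^2(\{V_\gamma>0\})$ the operator $\sfS_\gamma(\kappa)$ has a strictly positive kernel. By the Perron--Frobenius theorem \cite[Thm.~XIII.43]{RS78} its largest eigenvalue is simple and has a positive eigenfunction $\psi$. Iterating the eigenvalue equation shows that $\psi$ is bounded. So $u$ is the potential of a bounded, compactly supported, non-negative density, and (ii) follows.

The operator $\sfH_{\alpha,\gamma}$ has spectrum below $-\kappa^2$ exactly when $\frq_\kappa[u]<\alpha\int V_\gamma|u|^2\dd x$ for some $u\in C_0^\infty(\R^d)$. By (i) this means $\alpha\mu_\gamma(\kappa)>1$. If $E_1(\sfH_{\alpha,\gamma})=-\kappa^2$, we therefore have $\alpha\mu_\gamma(\kappa)\le1$. Inserting the ground state into \eqref{eq:var} gives the opposite inequality.
\end{proof}

\subsection{A class of loops}\label{ssec:class}

Flips do not preserve $C^2$-smoothness, so we isolate the two properties of admissible loops that matter. Put
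\[
 J_\gamma(x,r):=\{s\in\T\colon|\gamma(s)-x|\le r\},
\]
and let $\omega$ be the volume of the unit ball in $\R^{d-1}$. The empty set is regarded as connected.

\begin{dfn}
The class $\cA$ consists of all loops $\gamma$ such that
\begin{enumerate}
\item[(A1)] $J_\gamma(x,r)$ is connected for all $x\in\R^d$ and $r\in(0,a)$;
\item[(A2)] the set $\{\rho_\gamma<r\}$ has volume $\omega Lr^{d-1}$ for all $r\in(0,a]$.
\end{enumerate}
\end{dfn}

The first part of the next lemma is well known, cf.\ \cite{F59,W39}.

\begin{lem}\label{lem:class}
\begin{enumerate}
\item[(i)] Every admissible loop belongs to $\cA$.
\item[(ii)] If $\eta_n\in\cA$ converge uniformly to a loop $\eta$, then $\eta\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\rho_\gamma(x)<a$ and $\gamma(s)$ is a point of the loop nearest to $x$, then $x$ lies in the normal disc at $s$. Hence $s=:p(x)$ is unique, and by compactness $p$ is continuous on $\Omega_\gamma$. Let $r<a$ and $s\in J_\gamma(x,r)$. Every point $z$ of the segment from $\gamma(s)$ to $x$ lies in $\Omega_\gamma$ and satisfies
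\[
 |\gamma(p(z))-x|\le\rho_\gamma(z)+|z-x|\le|\gamma(s)-z|+|z-x|\le r.
\]
Thus $z\mapsto p(z)$ is a path in $J_\gamma(x,r)$ from $s$ to $p(x)$, which proves (A1).

For $r\le a$ the set $\{\rho_\gamma<r\}$ is the disjoint union of the normal discs of radius $r$. Choose a parallel orthonormal normal frame $e_1,\dots,e_{d-1}$ along $\gamma|_{[0,L)}$. The map $(s,y)\mapsto\gamma(s)+\sum_jy_je_j(s)$ has the positive Jacobian $1-\sum_jy_j\,\ddot\gamma(s)\cdot e_j(s)$. The terms linear in $y$ integrate to zero over $|y|<r$, and (A2) follows.

(ii) Set $\varepsilon_n:=\|\eta_n-\eta\|_\infty$. Let $r<a$ and let $s\ne t$ belong to $J_\eta(x,r)$. For large $n$ the set $J_{\eta_n}(x,r+\varepsilon_n)$ is connected and contains $s$ and $t$, so it contains one of the two arcs of $\T$ joining them. One arc occurs for infinitely many $n$, and this arc lies in $J_\eta(x,r)$. This proves (A1). Since $|\rho_{\eta_n}-\rho_\eta|\le\varepsilon_n$, property (A2) passes to the limit for $r<a$. The case $r=a$ follows by letting $r\uparrow a$.
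\end{proof}

\subsection{Flips and polarization}\label{ssec:flips}

Let $\Hs\subset\R^d$ be an open half-space, $\sigma$ the reflection in $\partial\Hs$, and $h(x):=\dist(x,\partial\Hs)$. Then
\begin{equation}\label{eq:refl}
 |x-\sigma y|^2=|x-y|^2+4h(x)h(y),\qquad x,y\in\overline\Hs.
\end{equation}
The \emph{polarization} $f^\Hs$ of a real function $f$ on $\R^d$ is defined by
\[
 f^\Hs(x):=\max\{f(x),f(\sigma x)\},\qquad
 f^\Hs(\sigma x):=\min\{f(x),f(\sigma x)\},\qquad x\in\overline\Hs.
\]
Polarization preserves the $L^2$-norm and does not increase $L^2$-distances. It maps real functions from $H^1(\R^d)$ into $H^1(\R^d)$, and $\|\nabla f^\Hs\|=\|\nabla f\|$; see \cite{BS00}.

\begin{dfn}\label{dfn:flip}
Let a loop $\gamma$ lie in $\overline\Hs$, and let $s_1\ne s_2$ satisfy $\gamma(s_1),\gamma(s_2)\in\partial\Hs$. Let $I_1,I_2\subset\T$ be the two closed arcs with endpoints $s_1,s_2$, and suppose that both $\gamma(I_1)$ and $\gamma(I_2)$ meet $\Hs$. The map
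\[
 \gamma^*:=\gamma\ \text{ on }I_1,\qquad\gamma^*:=\sigma\circ\gamma\ \text{ on }I_2
\]
is called a \emph{flip} of $\gamma$.
\end{dfn}

By \eqref{eq:refl}, a flip shortens no chord:
\begin{equation}\label{eq:chords}
 |\gamma^*(s)-\gamma^*(t)|\ge|\gamma(s)-\gamma(t)|,\qquad s,t\in\T.
\end{equation}
In particular, $\gamma^*$ is again a loop. The following lemma is the heart of the paper. In it we use the truncated distance $\hat\rho_\gamma:=\min\{\rho_\gamma,a\}$.

\begin{lem}\label{lem:flip}
Let $\gamma\in\cA$ and let $\gamma^*$ be a flip of $\gamma$.
\begin{enumerate}
\item[(i)] For all $x\in\overline\Hs$,
\begin{align*}
 \hat\rho_\gamma(x)&=\min\{\hat\rho_{\gamma^*}(x),\hat\rho_{\gamma^*}(\sigma x)\},\\
 \hat\rho_\gamma(\sigma x)&=\max\{\hat\rho_{\gamma^*}(x),\hat\rho_{\gamma^*}(\sigma x)\}.
\end{align*}
\item[(ii)] The loop $\gamma^*$ belongs to $\cA$.
\item[(iii)] For every $b\in(0,a]$ there are non-empty open sets $O_1,O_2\subset\Omega_\gamma\cap\Hs$ such that
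\[
 \rho_{\gamma^*}(x)<b\le\rho_{\gamma^*}(\sigma x)\ \text{ on }O_1,\qquad
 \rho_{\gamma^*}(\sigma x)<b\le\rho_{\gamma^*}(x)\ \text{ on }O_2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x\in\overline\Hs$ and $r\in(0,a)$, and set
\[
 P:=J_\gamma(\sigma x,r),\qquad Q:=J_\gamma(x,r).
\]
These closed sets are connected by (A1). By \eqref{eq:refl} we have $P\subset Q$, and $s_j\in P$ exactly when $s_j\in Q$. The definition of $\gamma^*$ gives
\begin{equation}\label{eq:J}
 J_{\gamma^*}(x,r)=P\cup(Q\cap I_1),\qquad
 J_{\gamma^*}(\sigma x,r)=P\cup(Q\cap I_2).
\end{equation}
There are two cases.

Suppose that $Q$ contains neither $s_1$ nor $s_2$. Being connected, it then lies in the interior of $I_1$ or of $I_2$. So the two sets in \eqref{eq:J} are $P$ and $Q$, in some order.

Suppose that $Q$ contains $s_1$ or $s_2$. Then so does $P$, and all four sets are non-empty. From any point of $Q\cap I_j$ we can travel within $Q$ until we first reach $\{s_1,s_2\}$. This path stays in $Q\cap I_j$ and ends in $P$. Hence $P\cup(Q\cap I_j)$ is connected.

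In both cases the sets \eqref{eq:J} are connected, so $\gamma^*$ satisfies (A1). Moreover, the number of non-empty sets in \eqref{eq:J} equals the number of non-empty sets among $P$ and $Q$. In other words, for every $r\in(0,a)$ the pairs
\[
 \big(\rho_{\gamma^*}(x),\rho_{\gamma^*}(\sigma x)\big)\qquad\text{and}\qquad
 \big(\rho_\gamma(x),\rho_\gamma(\sigma x)\big)
\]
have equally many entries not exceeding $r$. After truncation at $a$ they therefore coincide up to order. Since $\rho_\gamma(x)\le\rho_\gamma(\sigma x)$, we obtain (i). By (i) the sets $\{\rho_{\gamma^*}<r\}$ and $\{\rho_\gamma<r\}$ have equal volumes for $r\le a$, which completes the proof of (ii).

To prove (iii), define
\[
 O_j:=\{x\in\Hs\colon h(x)>b,\ \dist(x,\gamma(I_j))<b\},\qquad j=1,2.
\]
These sets are open and lie in $\Omega_\gamma$. They are non-empty: take a point of $\gamma(I_j)\cap\Hs$ and move it away from $\partial\Hs$ by slightly less than $b$. For $x\in O_j$ we have $\rho_\gamma(\sigma x)\ge h(x)>b$. By (i), one of the numbers $\rho_{\gamma^*}(x)$ and $\rho_{\gamma^*}(\sigma x)$ is therefore at least $b$. The first is smaller than $b$ on $O_1$, and the second is smaller than $b$ on $O_2$.
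\end{proof}

Next we identify the loops at which flipping stops. The statement is a variant of the classical fact that closed curves with the two-piece property are planar and convex, cf.\ \cite{CR85}. We prove the version that we need.

\begin{lem}\label{lem:noflip}
A loop which admits no flip is convex.
\end{lem}

\begin{proof}
Let $\gamma$ be such a loop. We may assume that its affine hull is the subspace $\R^m\times\{0\}$. Then $m\ge2$, because $\gamma$ is injective. For $\xi\in\Sph^{m-1}$ let $F(\xi)\subset\T$ be the set on which $s\mapsto\xi\cdot\gamma(s)$ attains its maximum. If $F(\xi)$ were disconnected, two points $s_1,s_2$ from different components would define a flip. Hence $F(\xi)$ is connected. Since $\xi\cdot\gamma$ is not constant,
\[
 F(\xi)\cap F(-\xi)=\varnothing.
\]
In particular, $F(\xi)$ is a proper closed arc, possibly a single point.

Suppose that $m\ge3$. By a lift of a proper arc we mean a component of its preimage under $\R\to\T$. Let $I$ be a proper open arc containing $F(\xi_0)$. By compactness, $F(\xi)\subset I$ for all $\xi$ near $\xi_0$, and then every lift of $I$ contains exactly one lift of $F(\xi)$. These local identifications make the set of pairs $(\xi,\text{a lift of }F(\xi))$ a covering space of $\Sph^{m-1}$. The sphere is simply connected, so this covering has a section. Thus we can choose lifts $\widetilde F(\xi)\subset\R$ in such a way that any open interval containing $\widetilde F(\xi_0)$ contains $\widetilde F(\xi)$ for all $\xi$ near $\xi_0$.

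The compact intervals $\widetilde F(\xi)$ and $\widetilde F(-\xi)$ are disjoint. The set of $\xi$ for which the first lies to the left of the second is open, and so is the set for which it lies to the right. These two sets partition $\Sph^{m-1}$ and are interchanged by $\xi\mapsto-\xi$. This contradicts the connectedness of the sphere.

Hence $m=2$. Let $K$ be the convex hull of $\gamma(\T)$. The intersection of $K$ with the supporting line of outer normal $\xi$ is the convex hull of $\gamma(F(\xi))$. The set $\gamma(F(\xi))$ is a connected subset of a line, so it is already convex. Therefore $\partial K\subset\gamma(\T)$. Both sets are Jordan curves, so they coincide.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $\Phi\colon\cA\to\R$ be invariant under translations and upper semicontinuous with respect to uniform convergence. Assume that $\Phi(\gamma^*)>\Phi(\gamma)$ whenever $\gamma^*$ is a flip of $\gamma\in\cA$. Then for every non-convex $\gamma\in\cA$ there is a convex $\eta\in\cA$ with $\Phi(\eta)>\Phi(\gamma)$.
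\end{prop}

\begin{proof}
We may assume that $\gamma(0)=0$. Let $\cK$ be the set of all $\eta\in\cA$ such that $\eta(0)=0$ and
\begin{equation}\label{eq:K}
 |\eta(s)-\eta(t)|\ge|\gamma(s)-\gamma(t)|,\qquad s,t\in\T.
\end{equation}
By the Arzel\`a--Ascoli theorem, every sequence in $\cK$ has a subsequence converging uniformly to a $1$-Lipschitz map $\eta$. This map satisfies \eqref{eq:K}, so it is injective and $|\dot\eta|\ge|\dot\gamma|=1$ almost everywhere. Thus $\eta$ is a loop, and $\eta\in\cK$ by Lemma~\ref{lem:class}\,(ii). Hence $\cK$ is compact, and $\Phi$ attains its maximum over $\cK$.

By \eqref{eq:chords} and Lemma~\ref{lem:flip}\,(ii), a flip of an element of $\cK$ belongs to $\cK$ after a translation. A maximizer therefore admits no flip, and it is convex by Lemma~\ref{lem:noflip}. In particular, $\gamma\in\cK$ is not a maximizer.
\end{proof}

\subsection{Parallel coordinates for convex loops}\label{ssec:convex}

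Let $\eta\in\cA$ be convex. After a rigid motion its image is $\partial K\times\{0\}$, where $K\subset\R^2$ is a compact convex set of perimeter $L$. Let $t\colon\R^2\to\R$ be the signed distance from $\partial K$, negative inside $K$. The inradius of $K$ is at most $R$, so $t\ge-R$. We define
\[
 \Pi_\eta\colon\R^d\to[0,\infty)\times\R^{d-2},\qquad
 \Pi_\eta(x):=\big(R+t(x'),x''\big),
\]
and denote points of the target by $(r,z)$. For the circle this map is $\Pi_\circ(x)=(|x'|,x'')$. We have
\begin{equation}\label{eq:dist}
 \rho_\eta(x)=|\Pi_\eta(x)-(R,0)|.
\end{equation}
Thus $\Omega_\eta$ is the preimage of the open ball $\cB\subset\R^{d-1}$ with centre $(R,0)$ and radius $a$. Since $|\nabla t|=1$ almost everywhere, every $C^1$-function $U$ of $(r,z)$ satisfies
\begin{equation}\label{eq:grad}
 |\nabla(U\circ\Pi_\eta)|=|\nabla U|\circ\Pi_\eta\qquad\text{almost everywhere}.
\end{equation}

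\begin{lem}\label{lem:convex}
Let $\eta\in\cA$ be convex and let $F\ge0$ be a Borel function on $[0,\infty)\times\R^{d-2}$. Then
\begin{equation}\label{eq:push}
 \int_{\R^d}F\circ\Pi_\eta\dd x\le\int_{\R^d}F\circ\Pi_\circ\dd x.
\end{equation}
Equality holds if $F$ vanishes outside $\cB$. The inequality is strict if $\eta$ is non-circular, the right-hand side is finite, and $\int F(r,z)\dd z>0$ for all $r>0$.
\end{lem}

\begin{proof}
Let $w(r)$ be the length of the level set $\{t=r-R\}$. By the co-area formula the two sides of \eqref{eq:push} are
\[
 \iint F(r,z)\,w(r)\dd r\dd z\qquad\text{and}\qquad\iint F(r,z)\,2\pi r\dd r\dd z.
\]
Recall two facts on planar convex sets \cite{Sch14}: the perimeter is monotone under inclusion, and passing to the $\tau$-neighbourhood increases it by $2\pi\tau$. The second fact gives $w(r)=2\pi r$ for $r\ge R$. For $\tau=R-r>0$ the set $\{t\le-\tau\}$ is convex or empty, and its $\tau$-neighbourhood lies in $K$. Hence $w(r)\le L-2\pi\tau=2\pi r$ for almost every $r\in(0,R)$. This proves \eqref{eq:push}.

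Both $\eta$ and $\gamma_\circ$ satisfy (A2), so equality holds for the indicator function of $\cB$. Consequently $w(r)=2\pi r$ for almost every $r$ with $|r-R|<a$, and the second claim follows. Finally,
\[
 \int_0^R\big(2\pi r-w(r)\big)\dd r=\pi R^2-|K|.
\]
By the isoperimetric inequality this is positive unless $K$ is a disc, which gives the last claim.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm1}}\label{ssec:proof1}

We first construct a Birman--Schwinger test function for a loop from the eigenfunction of its flip.

\begin{prop}\label{prop:softflip}
If $\gamma^*$ is a flip of $\gamma\in\cA$, then $\mu_\gamma(\kappa)>\mu_{\gamma^*}(\kappa)$ for all $\kappa\ge0$.
\end{prop}

\begin{proof}
Let $\psi\ge0$ be the normalized eigenfunction of $\sfS_{\gamma^*}(\kappa)$ from Proposition~\ref{prop:BS}\,(ii). Our test function for $\sfS_\gamma(\kappa)$ is $\psi^\Hs$, which is also normalized. The profile is non-increasing and vanishes on $[a,\infty)$, so Lemma~\ref{lem:flip}\,(i) gives
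\[
 V_\gamma=(V_{\gamma^*})^\Hs.
\]
Set $f:=V_\gamma^{1/2}\psi^\Hs$ and $g:=V_{\gamma^*}^{1/2}\psi$. For $x,y\in\Hs$ write
\[
 f_\pm(x):=f(x)\pm f(\sigma x),\qquad g_\pm(x):=g(x)\pm g(\sigma x),
\]
and
\[
 G^\pm(x,y):=G_\kappa(x-y)\pm G_\kappa(x-\sigma y).
\]
Both kernels $G^\pm$ are strictly positive, by \eqref{eq:refl} and the strict monotonicity of $G_\kappa$. Splitting each integration between $\Hs$ and $\sigma\Hs$, we find
\begin{equation}\label{eq:split}
 \big(\sfS_\gamma(\kappa)\psi^\Hs,\psi^\Hs\big)
 =\frac12\sum_{\pm}\int_\Hs\int_\Hs G^\pm(x,y)f_\pm(x)f_\pm(y)\dd x\dd y.
\end{equation}
The same formula with $g$ in place of $f$ gives $(\sfS_{\gamma^*}(\kappa)\psi,\psi)=\mu_{\gamma^*}(\kappa)$.

We claim that
\begin{equation}\label{eq:fg}
 f_+\ge g_+\ge0\qquad\text{and}\qquad f_-\ge|g_-|\qquad\text{on }\Hs.
\end{equation}
Fix $x\in\Hs$. Let $p_1\ge p_2\ge0$ be the values of $V_{\gamma^*}^{1/2}$ on $\{x,\sigma x\}$, and let $q_1\ge q_2\ge0$ be the values of $\psi$ there. Then $f(x)=p_1q_1$ and $f(\sigma x)=p_2q_2$. The two values of $g$ are either the same two numbers, in which case \eqref{eq:fg} is clear, or they are $p_1q_2$ and $p_2q_1$. In the latter case
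\[
 f_+-g_+=(p_1-p_2)(q_1-q_2)\ge0,
\]
and the two numbers $f_-\pm g_-$ are
\[
 (p_1+p_2)(q_1-q_2)\ge0\qquad\text{and}\qquad(p_1-p_2)(q_1+q_2)\ge0.
\]
This proves \eqref{eq:fg}. So neither integrand in \eqref{eq:split} is smaller than its counterpart for $g$.

Let $b\in(0,a]$ be such that $\{v>0\}=[0,b)$, and take $O_1,O_2$ from Lemma~\ref{lem:flip}\,(iii). The function $g$ is positive where $\rho_{\gamma^*}<b$ and vanishes elsewhere. Hence $g_->0$ on $O_1$ and $g_-<0$ on $O_2$. On $O_1\times O_2$, a set of positive measure, we therefore have
\[
 f_-(x)f_-(y)\ge0>g_-(x)g_-(y).
\]
It follows that $\mu_\gamma(\kappa)\ge(\sfS_\gamma(\kappa)\psi^\Hs,\psi^\Hs)>\mu_{\gamma^*}(\kappa)$.
\end{proof}

\begin{prop}\label{prop:softconvex}
If $\eta\in\cA$ is convex, then $\mu_\eta(\kappa)\ge\mu_{\gamma_\circ}(\kappa)$ for all $\kappa\ge0$. The inequality is strict if $\eta$ is non-circular.
\end{prop}

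\begin{proof}
Let $u_\circ$ be the positive maximizer in \eqref{eq:var} for $\gamma_\circ$ given by Proposition~\ref{prop:BS}\,(ii). The eigenvalue is simple and the eigenfunction is positive, so $u_\circ$ is invariant under rotations of $x'$. Thus $u_\circ=U\circ\Pi_\circ$ with a positive $C^1$-function $U$. Set $u:=U\circ\Pi_\eta$. This function is locally Lipschitz.

By \eqref{eq:dist} and the equality case of Lemma~\ref{lem:convex},
\[
 \int V_\eta u^2\dd x=\int V_{\gamma_\circ}u_\circ^2\dd x.
\]
Next we apply \eqref{eq:push} to $U^{2d/(d-2)}$ and to $F:=|\nabla U|^2+\kappa^2U^2$. Together with \eqref{eq:grad} this shows that $u\in\cD_\kappa$ and $\frq_\kappa[u]\le\frq_\kappa[u_\circ]$.

For every $r$ the function $U(r,\cdot)$ is positive and tends to zero at infinity. It is therefore not constant, and $\int F(r,z)\dd z>0$. Hence $\frq_\kappa[u]<\frq_\kappa[u_\circ]$ if $\eta$ is non-circular. Both claims now follow from \eqref{eq:var}.
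\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $\kappa\ge0$ and let $\eta_n\to\eta$ uniformly in $\cA$. A non-increasing right-continuous function is lower semicontinuous, so $\liminf V_{\eta_n}\ge V_\eta$ pointwise. Fatou's lemma and \eqref{eq:var} give $\liminf\mu_{\eta_n}(\kappa)\ge\mu_\eta(\kappa)$. By this and Proposition~\ref{prop:softflip}, the functional $\Phi(\eta):=-\mu_\eta(\kappa)$ satisfies the assumptions of Proposition~\ref{prop:reduce}.

The loop $\gamma$ belongs to $\cA$ by Lemma~\ref{lem:class}\,(i). We claim that
\begin{equation}\label{eq:main}
 \mu_\gamma(\kappa)>\mu_{\gamma_\circ}(\kappa)\qquad\text{for all }\kappa\ge0.
\end{equation}
If $\gamma$ is convex, this is Proposition~\ref{prop:softconvex}. Otherwise Proposition~\ref{prop:reduce} provides a convex $\eta\in\cA$ with $\mu_\gamma(\kappa)>\mu_\eta(\kappa)$, and $\mu_\eta(\kappa)\ge\mu_{\gamma_\circ}(\kappa)$ by Proposition~\ref{prop:softconvex}.

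Set $\alpha_{\rm cr}:=1/\mu_{\gamma_\circ}(0)$. Statement (i) is Proposition~\ref{prop:BS}\,(iii) with $\kappa=0$. If $\alpha\ge\alpha_{\rm cr}$, then $\alpha\mu_\gamma(0)>1$ by \eqref{eq:main}, so $\sfH_{\alpha,\gamma}$ has a negative eigenvalue. Finally, let $\alpha>\alpha_{\rm cr}$ and write $E_1(\sfH_{\alpha,\gamma_\circ})=-\kappa^2$. Then
\[
 \alpha\mu_\gamma(\kappa)>\alpha\mu_{\gamma_\circ}(\kappa)=1,
\]
and Proposition~\ref{prop:BS}\,(iii) gives $E_1(\sfH_{\alpha,\gamma})<-\kappa^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}\label{ssec:proof2}

The non-strict inequality could be obtained from Theorem~\ref{thm1} by letting the depth of a square well tend to infinity. To keep strictness, we apply the same two steps directly to Dirichlet eigenfunctions. Every tube is a bounded connected open set, so its ground state is positive and unique up to a factor. Functions from $H_0^1$ of a tube are extended by zero to $\R^d$.

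\begin{prop}\label{prop:hardflip}
If $\gamma^*$ is a flip of $\gamma\in\cA$, then $\lambda_1(\Omega_\gamma)<\lambda_1(\Omega_{\gamma^*})$.
\end{prop}

\begin{proof}
Let $u$ be the positive ground state on $\Omega_{\gamma^*}$ and put $\lambda:=\lambda_1(\Omega_{\gamma^*})$. Approximate $u$ in $H^1$ by non-negative functions $u_n\in C_0^\infty(\Omega_{\gamma^*})$. Each $u_n$ is supported in $\{\rho_{\gamma^*}\le r_n\}$ for some $r_n<a$. By Lemma~\ref{lem:flip}\,(i), $u_n^\Hs$ is supported in $\{\rho_\gamma\le r_n\}$. The sequence $u_n^\Hs$ is thus bounded in $H_0^1(\Omega_\gamma)$, and it converges to $u^\Hs$ in $L^2$. Hence $u^\Hs\in H_0^1(\Omega_\gamma)$. Its Rayleigh quotient equals $\lambda$, so $\lambda_1(\Omega_\gamma)\le\lambda$.

Suppose that equality holds. Then $u^\Hs$ is a ground state, and $-\Delta u^\Hs=\lambda u^\Hs$ in $\Omega_\gamma$. On the other hand, $-\Delta u\le\lambda u$ weakly in $\R^d$. To see this, test the equation for $u$ with $\varphi\min\{u/\varepsilon,1\}$, where $0\le\varphi\in C_0^\infty(\R^d)$, and let $\varepsilon\downarrow0$. On the set $W:=\Omega_\gamma\cap\Hs$ we therefore have
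\[
 u^\Hs-u\ge0,\qquad-\Delta(u^\Hs-u)\ge\lambda(u^\Hs-u)\ge0.
\]

The set $W$ is connected. Indeed, it is the union of the convex sets $\{x\in\Hs\colon|x-\gamma(s)|<a\}$, $s\in\T$. Each of them meets the curve $\gamma(\T)+\frac a2n\subset W$, where $n$ is the inner unit normal of $\Hs$.

Take $O_1,O_2\subset W$ from Lemma~\ref{lem:flip}\,(iii) with $b=a$. On $O_1$ we have $u\circ\sigma=0$, and hence $u^\Hs-u=0$. A non-negative weakly superharmonic $H^1$-function on a connected open set that vanishes on a ball vanishes identically \cite[Thm.~8.19]{GT01}. So $u^\Hs=u$ on $W$. But on $O_2$ we have $u=0$ and $u^\Hs=u\circ\sigma>0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:hardconvex}
If $\eta\in\cA$ is convex, then $\lambda_1(\Omega_\eta)\le\lambda_1(\Omega_{\gamma_\circ})$. The inequality is strict if, in addition, $\eta$ is admissible and non-circular.
\end{prop}

\begin{proof}
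Put $\lambda:=\lambda_1(\Omega_{\gamma_\circ})$. The positive ground state $u_\circ$ on $\Omega_{\gamma_\circ}$ is invariant under rotations of $x'$. Hence $u_\circ=U\circ\Pi_\circ$, where $U$ is smooth in $\cB$, vanishes outside $\cB$, and satisfies
\begin{equation}\label{eq:U}
 \partial_r^2U+\frac1r\,\partial_rU+\Delta_zU+\lambda U=0\qquad\text{in }\cB.
\end{equation}
Averaging over rotations shows that $u_\circ$ is an $H^1$-limit of functions $U_n\circ\Pi_\circ$ with $U_n\in C_0^\infty(\cB)$. For functions from $C_0^\infty(\cB)$, formula \eqref{eq:grad} and the equality case of Lemma~\ref{lem:convex} show that replacing $\Pi_\circ$ by $\Pi_\eta$ preserves both the $L^2$-norm and the Dirichlet integral. Therefore $u:=U\circ\Pi_\eta$ belongs to $H_0^1(\Omega_\eta)$ and has the Rayleigh quotient $\lambda$. This proves the inequality.

Suppose that $\eta$ is admissible and that equality holds. Then $-\Delta u=\lambda u$ in $\Omega_\eta$. On $\{|t|<a\}$ the signed distance $t$ is of class $C^2$, and
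\[
 \Delta t=\frac{k(s)}{1+tk(s)},
\]
where $k(s)\ge0$ is the curvature at the nearest point $\eta(s)$. Comparing the equation for $u$ with \eqref{eq:U}, we get
\[
 \partial_rU(r,z)\left(\frac{k(s)}{1+(r-R)k(s)}-\frac1r\right)=0,\qquad(r,z)\in\cB,\ s\in\T.
\]
The function $U$ is locally of class $H^1$ in $\{r>0\}$, vanishes for $r>R+a$, and is not identically zero. So $\partial_rU\ne0$ at some point of $\cB$. At that point the last identity gives $k(s)=1/R$ for every $s$. Hence $\eta$ is circular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $\eta_n\to\eta$ uniformly, then every function from $C_0^\infty(\Omega_\eta)$ is supported in $\Omega_{\eta_n}$ for large $n$. Thus $\Phi(\eta):=\lambda_1(\Omega_\eta)$ is upper semicontinuous on $\cA$. By Proposition~\ref{prop:hardflip} it satisfies the assumptions of Proposition~\ref{prop:reduce}.

If $\gamma$ is convex, the claim is Proposition~\ref{prop:hardconvex}. Otherwise there is a convex $\eta\in\cA$ such that
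\[
 \lambda_1(\Omega_\gamma)<\lambda_1(\Omega_\eta)\le\lambda_1(\Omega_{\gamma_\circ}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm2} it suffices to treat the circle. For a real $\chi\in C_0^\infty(\cB)$ we use the test function $(r^{-1/2}\chi)\circ\Pi_\circ$. An integration by parts in $r$ gives
\[
 \lambda_1(\Omega_{\gamma_\circ})\int_\cB\chi^2\dd r\dd z+\int_\cB\frac{\chi^2}{4r^2}\dd r\dd z\le\int_\cB|\nabla\chi|^2\dd r\dd z.
\]
By Fatou's lemma this extends to all real $\chi\in H_0^1(\cB)$. Let $\chi$ be the normalized Dirichlet ground state of the ball $\cB$. The right-hand side is then $\nu/a^2$. By symmetry $\int_\cB r\chi^2\dd r\dd z=R$, so Jensen's inequality yields
\[
 \int_\cB\frac{\chi^2}{4r^2}\dd r\dd z>\frac1{4R^2}=\frac{\pi^2}{L^2}.\qedhere
\]
\end{proof}

\end{document}
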